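\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cal}{\mathcal}
\newcommand{\leg}{\;\dot{\le}\;}
\newcommand{\geg}{\;\dot{\ge}\;}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}{\mathsf c}
\newcommand{\sa}{\mathsf s}
\newcommand{\hh}{\mathsf h}
\newcommand{\rr}{\mathsf r}
\def\ang#1{\langle {#1} \rangle}

\begin{document}

\title{Strongly elliptic systems with empty spectrum\\ and heat kernels with superexponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
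\noindent We show that a strongly elliptic differential system with smooth coefficients on a closed manifold need not have any eigenvalue. Second-order examples are constructed in every dimension $n\ge3$, with principal symbol in any sector of opening larger than $2\pi/n$, and this angle is optimal. Their powers give the exact threshold for operators of every order $d>0$. The heat kernels of such operators satisfy Poisson bounds in which the exponential factor is replaced by $\exp(-ct^{n/(n-d)})$.
\end{abstract}

\section*{Introduction}

Let $P$ be a classical, strongly elliptic pseudodifferential operator ($\psi$do) of order $d>0$ in a Hermitian vector bundle over a closed $n$-dimensional manifold $M$. Gimperlein and Grubb \cite{GG14} proved that the kernel of $V(t)=e^{-tP}$ satisfies
$$
|\Cal K_V(x,x',t)|\le Ce^{-c_1t}\,t\,(d(x,x')+t^{1/d})^{-n-d}
$$
for every $c_1<\gamma(P)=\inf\re\operatorname{spec}P$, and they refined the long-time behavior in terms of the eigenvalues with real part $\gamma(P)$. The number $\gamma(P)$ is finite exactly when $P$ has an eigenvalue. We ask whether this is always so. The known results point in two directions.

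1) If the principal symbol $p^0$ takes values in a sector of opening less than $\pi d/n$, the root vectors of $P$ are complete; this goes back to Keldysh, Lidskii and Agmon \cite{A62}. For wider sectors, Agranovich and Markus \cite{AM89} obtained the expected order of growth of the eigenvalues, provided that $\int_{S^*M}\operatorname{tr}(p^0)^{-n/d}\ne0$. Bordeaux Montrieux and Sj\"ostrand \cite{BS10} proved an almost sure Weyl law under random perturbations. See Sj\"ostrand \cite{Sj10} for a survey.

2) Elliptic operators with empty spectrum were found by Seeley \cite{S86}. Their symbols take values in all directions, so they generate no semigroup. The complex Airy operator generates a semigroup and has empty spectrum (see e.g.\ Almog and Helffer \cite{AH15}), but it lives on the line, and the reason is a translation symmetry.

To our knowledge it has been undecided whether a strongly elliptic differential operator on a closed manifold must have an eigenvalue. With $\Sigma_\omega=\{\lambda\ne0\mid|\arg\lambda|\le\omega\}$, our main result is:

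\begin{bigthm}\label{main}
Let $n\ge3$, $d>0$ and $0<\omega<\frac\pi2$.

$1^\circ$ There exists a classical $\psi$do $P$ of order $d$ with empty spectrum, in a Hermitian bundle over a closed $n$-dimensional manifold, such that $p^0$ has its numerical range in $\Sigma_\omega$, if and only if
\begin{equation}\label{star}
\omega>\frac{\pi d}{2n}.\tag{$*$}
\end{equation}
When \eqref{star} holds and $d$ is an even integer, $P$ can be taken to be a differential operator with $C^\infty$ coefficients.

$2^\circ$ For every such $P$ there are $C,c>0$ such that
\begin{equation}\label{starstar}
|\Cal K_V(x,x',t)|\le C\exp\bigl(-ct^{n/(n-d)}\bigr)\,t\,(d(x,x')+t^{1/d})^{-n-d},\text{ for all }x,x'\in M,\ t>0.\tag{$**$}
\end{equation}
No solution $V(t)u\not\equiv0$ is $O(\exp(-t^{\gamma}))$ in $L_2$ with $\gamma>\pi/(\pi-2\omega)$.
\end{bigthm}

In particular there is a second-order parabolic system on a closed three-manifold, with smooth time-independent coefficients, all of whose solutions decay like $e^{-ct^3}$. Three is the lowest dimension in which a second-order strongly elliptic operator can lack eigenvalues. The exponent $\pi/(\pi-2\omega)$ tends to $n/(n-d)$ as $\omega$ decreases to $\pi d/2n$, so the exponent in \eqref{starstar} cannot be raised. Part $1^\circ$ also shows that Agmon's angle is sharp in the strongest sense: beyond it, all root vectors can disappear. Our examples are systems of large rank on the product of a Klein bottle and a torus. The scalar case is not decided here.

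The construction starts from a diagonal operator with explicit spectrum and characteristic function $D(\lambda)$, and adds couplings that multiply $D$ by $1/D$. Removing a spectrum by a rank one perturbation, whose data are the residues of $1/D$, is an idea we take from the abstract theory of Baranov and Yakubovich \cite{BY15}, \cite{B18}. It meets two obstacles here. First, the residues do not decrease, so the perturbation would be singular. We compensate for this by the exponential gain of two ordinary differential operators on complex contours. Secondly, a rank one perturbation is not local. We show that certain couplings acting on single Fourier modes are similar to differential operators, and we arrange all remaining unwanted terms in triangular form.

\medskip
\noindent{\it Outline.} Section 1 fixes the setting. Section 2 treats couplings that select Fourier modes. In Section 3 we choose the diagonal operator and estimate $1/D$. Section 4 introduces a model operator and produces couplings with prescribed poles, and in Section 5 these are used to remove the spectrum. Section 6 contains the heat kernel estimates and completes the proof of Theorem \ref{main}.

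\section{Preliminaries}

{\it Notation:} $\ang\lambda=(1+|\lambda|^2)^{1/2}$. We write $\leg$ and $\geg$ for inequalities up to a positive factor. The letters $C$ and $\delta$ denote large and small positive constants. A small parameter $\sigma$ enters in Section 4; a constant that multiplies $\sigma$, or is implicit in $O(\sigma)$, never depends on $\sigma$.

\medskip
Let $\mathbb T=\R^{n-1}/2\pi\Z^{n-1}$, and define on $\R\times\mathbb T$ the maps
$$
\gamma_j(x,y)=(2j-x,\,y+\pi e_1),\quad j\in\Z .
$$
They generate a group $\Gamma$ acting freely, and $M=(\R\times\mathbb T)/\Gamma$ is the product of a Klein bottle and an $(n-2)$-torus. The quotient $M_N$ by the group generated by $\gamma_0$ and $\gamma_N$ is an $N$-fold covering of $M$. We fix
$$
N_0=100,\quad N_1=10^5,\quad N=19N_1 .
$$

Our systems have finitely many {\it components} $u_b$. Each has a sign $\epsilon_b=\pm1$, and is a function on $\R\times\mathbb T$ with $u_b\circ\gamma_0=\epsilon_bu_b$ and $u_b\circ\gamma_N=-\epsilon_bu_b$. Thus it is a section of a flat line bundle over $M_N$. The direct image of the sum of these line bundles is a Hermitian bundle $E$ over $M$.

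A {\it transfer} from $b$ to $b'$ is an operator sending $u$ to $A(u_b\circ\gamma)$, placed in the component $b'$. Here $\gamma\in\Gamma$, and $A$ is a first-order differential operator in $x$ with coefficients in $C_0^\infty(I\times\mathbb T)$, where $I\times\mathbb T$ and its image under $\gamma$ lie in $\,]0,N[\,\times\mathbb T$. Since $\gamma$ preserves the fibers over $M$, a transfer is a first-order {\it differential} operator in $E$.

To each component we attach a complex quadratic form $q_b$ with positive definite real part, and a smooth {\it contour} $z_b\colon[0,N]\to\C$. We require that $z_b(0)=0$, that $|\arg z_b'|<\frac\pi4$, and that $z_b'$ is a positive constant near each end point. Let $\ell_b=z_b(N)$ and $\partial_z=(z_b')^{-1}\partial_x$. For a fixed $\alpha\in\R^{n-1}$, let $L$ be the diagonal operator with entries
\begin{equation}\label{1.1}
L_b=-\partial_z^2+q_b(D_y+\alpha).
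\end{equation}

Expanding $u_b=\sum_{\eta\in\Z^{n-1}}u_{b,\eta}(x)e^{i\eta\cdot y}$, we split $L$ into {\it blocks} $(b,\eta)$. A block is an ordinary differential operator on $[0,N]$ with the Neumann condition at one end and the Dirichlet condition at the other. The Neumann end is $0$ when $\epsilon_b(-1)^{\eta_1}=1$. Let $k^2=\lambda-q_b(\eta+\alpha)$. The {\it left} and {\it right solutions} of the block, which satisfy the condition at $0$ resp.\ $N$, are
$$
\cos kz_b\ \text{ and }\ k^{-1}\sin k(\ell_b-z_b),\qquad\text{or}\qquad k^{-1}\sin kz_b\ \text{ and }\ \cos k(\ell_b-z_b).
$$
The Green's function with respect to $dz_b$ is the left solution at the smaller point, times the right solution at the larger point, divided by $\cos k\ell_b$. The eigenvalues of the block are algebraically simple and equal to
\begin{equation}\label{1.2}
\pi^2(j+\tfrac12)^2\ell_b^{-2}+q_b(\eta+\alpha),\quad j=0,1,2,\dots
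\end{equation}

Transposes $A^t$ are taken with respect to the bilinear form
$$
\ang{u,v}=\sum_{b,\eta}\int_0^Nu_{b,\eta}v_{b,\eta}\,dz_b ,
$$
which pairs $u(x,y)$ with $v(x,-y)$. Then $L^t=L$, and transposes of differential operators in $E$ are differential operators.

Fix $\varphi\in C_0^\infty(]-1,1[)$ with $\varphi\ge0$, $\varphi(0)>0$ and $\int\varphi=1$. The next lemma is used to choose potentials in general position.

\begin{lem}\label{plank}
$1^\circ$ For bounded linear functionals $\phi_1,\phi_2,\dots$ on a Banach space there is a $g$ with $\|g\|\le1$ and $|\phi_j(g)|\ge\|\phi_j\|/2j^2$ for all $j$.

$2^\circ$ Let $r\ge1$, and let $p$ be a product of at most two solutions $p_i$ of equations $p_i''+\xi_i^2p_i=0$, with $\xi_i\in\C$, $|\xi_i|\le r$. On the bounded holomorphic functions in $\{|x|<2\}$, the functional $g\mapsto\int\varphi gp\,dx$ has norm at least $e^{-Cr}\prod_i(|p_i(0)|+|p_i'(0)|)$.
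\end{lem}
\begin{proof}
$1^\circ$. Ball's plank theorem \cite{B91} says that for unit functionals $\phi_j$ on a real normed space, and $w_j\ge0$ with $\sum w_j<1$, some $g$ in the unit ball has $|\phi_j(g)|\ge w_j$ for all $j$. We apply it to the real parts.

$2^\circ$. Normalize $|p_i(0)|+|p_i'(0)|/r=1$. The functions $p_i(\cdot/r)$ then belong to a fixed compact family of nonzero entire functions, so $\int\varphi|p|^2\geg1/r$. Now test with $g(x)=\overline{p(\bar x)}$, which has norm at most $e^{Cr}$.
\end{proof}

\section{Couplings that select Fourier modes}

Let $I\subset\,]0,N[\,$ be an interval, and suppose that three components $b,b',b''$ have the form $q(\eta)=|\eta|^2$ and have $z'=\sigma>0$ on $I$. Let $\chi$ be a smooth function that rises from $0$ to $1$ inside the right half of $I$. A {\it weight} is a finite sum of products $m_1(\eta_1)\cdots m_{n-1}(\eta_{n-1})$ of rapidly decreasing sequences. The {\it link} from $b$ to $b'$ with weight $m$ is the operator
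$$
K=m(D_y)\bigl((\partial_z^2\chi)+2(\partial_z\chi)\partial_z\bigr),
$$
applied to $u_b$ and placed in the component $b'$. If $u$ and $w$ solve the equation of the mode $\eta$ on $I$, with the same $\lambda$, an integration by parts gives
\begin{equation}\label{2.1}
\int_Iw\,Ku\,dz=m(\eta)\,(w\,\partial_zu-u\,\partial_zw).
\end{equation}
A link is not local, but it can be made local by a similarity.

\begin{pro}\label{gauge}
There is an automorphism $G$ of $C^\infty(M,E)$ such that $G(L+K)G^{-1}$ is a differential operator with diagonal principal symbol. On $I$ the entries $b,b',b''$ of this symbol are positive, and otherwise it equals the symbol of $L$. The operator $G$ acts in $y$ for each fixed $x$, is the identity for $x\notin I$, involves only the components $b,b',b''$, and satisfies $(Gu)_b=u_b$.
\end{pro}
\begin{proof}
Number $b,b',b''$ as $1,2,3$, let $E_{ij}$ be the matrix units, and let $e_{ij}(m)=1+m(D_y)E_{ij}$. We have $e_{ij}(m+m')=e_{ij}(m)e_{ij}(m')$, and for distinct $i,j,l$ the group commutator of $e_{il}(m)$ and $e_{lj}(m')$ is $e_{ij}(mm')$. By induction on the number of factors in a weight, $e_{21}(m)$ and $e_{31}(m)$ are therefore finite products of matrices $e_{ij}(m')$, where $i\ne1$ and $m'$ is a rapidly decreasing sequence in one variable $\eta_l$. All these matrices commute with $L$ on $I$.

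We switch on the factors of $e_{21}(m)$ one after another, on successive subintervals $J$ of the left half of $I$. Consider a factor $e_{ij}(m')$. Let $\tau_s$ be the translation by $s$ in $y_l$. Choose a real $s\in C_0^\infty(J)$ that maps some subinterval diffeomorphically onto an interval of length greater than $2\pi$. Since $m'(D_{y_l})$ is the convolution with a smooth periodic function, there is a $v\in C_0^\infty(J)$ such that
$$
T(x)=\int_{-\infty}^xv(x')\tau_{s(x')}\,dx'
$$
equals $m'(D_{y_l})$ to the right of $J$. On $J$ we let $G=\Phi\,(1+T(x)E_{ij})\,G_-$. Here $G_-$ is the product of the earlier factors, and $\Phi$ applies $\tau_{-s(x)}$ to the $i$-th component. Now
$$
(1+TE_{ij})L(1-TE_{ij})=L+\sigma^{-2}\tau_{s(x)}\bigl(v'+vs'\partial_{y_l}+2v\partial_x\bigr)E_{ij}.
$$
Conjugation by $\Phi$ removes the translation from the last term, and replaces $\partial_x$ by $\partial_x+s'\partial_{y_l}$ in the $i$-th diagonal entry. The result is a differential operator with a positive diagonal principal symbol in the three components.

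On the right half of $I$ we let $G=1+(1-\chi)m(D_y)E_{21}$. There $G(L+K)G^{-1}=L$, because $K=-[L,\chi]m(D_y)E_{21}$.
\end{proof}

By transposition, $(G^t)^{-1}$ does the same for $L+K^t$.

\section{The diagonal operator and its determinant}

In Sections 3--5 we fix $n\ge3$ and $\frac\pi n<\omega<\frac{3\pi}{2n}$. Choose
$$
\tfrac\pi n<\theta_1<\theta<\theta_3<\omega,\quad\text{with }\tan\tfrac{\theta_3}2<2\tan\tfrac\theta2 .
$$
The components are called $\cc,\sa,\hh,+,-$ and $\rr_e$, where $e$ runs through $\pm e_1,\dots,\pm e_{n-1}$. The spectrum of $L$ depends on the contours only through the numbers $\ell_b$, which we now choose.

Let $a$ be a complex number with argument $-\theta_3/2$. Its modulus is small and will be fixed in the proof of Proposition \ref{det}. Let
$$
\ell_\cc=a+\varepsilon_0\bar a,\qquad\ell_\sa=\bar\ell_\cc ,
$$
where $1+\varepsilon_0$ is slightly smaller than $\tan\frac{\theta_3}2/\tan\frac\theta2$. Then there are $\theta_2\in\,]\theta,\theta_3[\,$ and $\tau_0<1$, independent of $|a|$, with
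\begin{equation}\label{3.1}
0<|\im\ell_\cc|<\re\ell_\cc\,\tan\tfrac\theta2<\re\ell_\cc\,\tan\tfrac{\theta_2}2=\tau_0|\im a|.
\end{equation}
The rhombus $\Cal R=\{t_1a+t_2\bar a\mid t_1,t_2\in[-1,1]\}$ has the support function
$$
H(k)=\max_{\zeta\in\Cal R}\im k\zeta=|\im ka|+|\im k\bar a|=2\max\{\re a\,|\im k|,\ |\im a|\,|\re k|\}\geg|k| .
$$

Let $\ell_\hh=1$, and let the $\ell_{\rr_e}$ be the numbers $2,4,\dots,2^{2n-2}$. For $b\ne\pm$ we take $q_b(\eta)=|\eta|^2$. Let $\mathbf v\in\R^{n-1}$ be the unit vector in the direction $(1,2^{1/(n-1)},\dots,2^{(n-2)/(n-1)})$, and let $\perp$ denote the projection onto its orthogonal complement. By Perron's theorem on badly approximable vectors (\cite{Sc80}, Chapter II),
\begin{equation}\label{3.2}
|m_\perp|\geg|m|^{-1/(n-2)},\quad\text{for all integer vectors }m\ne0.
\end{equation}
This remains true in $\Z^n$, with $\mathbf v$ identified with $(0,\mathbf v)$. We set
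$$
q_\pm(\eta)=e^{\pm i\theta}(\eta\cdot\mathbf v)^2+e^{\pm i\theta_1}|\eta_\perp|^2,\qquad\ell_\pm=\ell_0e^{\mp i\theta_1/2}.
$$
The numbers $\ell_\pm(\det q_\pm)^{-1/2}$ have arguments $\mp\frac12(\theta+(n-1)\theta_1)$, so they are conjugate and have negative real part. Hence there is an $\ell_0\ge\frac12$ such that
\begin{equation}\label{3.3}
\sum_b\ell_b(\det q_b)^{-1/2}=0 .
\end{equation}

Let $\Lambda\subset\Sigma_\theta$ be the family of all the numbers \eqref{1.2}. Those with $b\ne\pm$ lie in a smaller sector, by \eqref{3.1}. Consider the difference of two of them as a polynomial in $\alpha$. If the forms $q_b$ differ, it has a fixed nonzero quadratic part. If the forms agree and the modes differ, it is affine with gradient bounded away from zero. In the remaining case it is a constant bounded away from zero, by the choice of the $\ell_b$. In each case the set of $\alpha$ in the unit ball where the difference is less than $\varepsilon$ in modulus has measure $O(\varepsilon^{1/2})$. By the Borel--Cantelli lemma, for almost every $\alpha$ all the eigenvalues are distinct, and there are pairwise disjoint closed discs
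\begin{equation}\label{3.4}
B_\mu=\{\lambda\mid|\lambda-\mu|\le\delta\ang\mu^{-C}\},\quad\mu\in\Lambda .
\end{equation}
We take such an $\alpha$, so small that $\Lambda-|\alpha|^2\subset\Sigma_{\theta_2}$.

From now on $k^2=\lambda-|\alpha|^2$, and $k_\mu$ is the value of $k$ at $\lambda=\mu$. Let $\Lambda'$ be $\Lambda$ without the eigenvalues of the two blocks $(\cc,0)$ and $(\sa,0)$.

\begin{pro}\label{det}
If $|a|$ is small enough, there is an entire function $D$ with simple zeros exactly at $\Lambda$, such that the function
$$
\Theta(\lambda)=\cos k\ell_\cc\,\cos k\ell_\sa\,\Bigl(\frac1{D(\lambda)}-1\Bigr),
$$
which has simple poles exactly at $\Lambda'$, satisfies:

$1^\circ$ $|\Theta(\lambda)|\leg\exp(\tau_0H(k)+o(|k|))$ outside the discs $B_\mu$, and the residues obey the same bound.

$2^\circ$ The residues at eigenvalues $\mu$ of the components $b\ne\pm$ are $O(\exp(-\delta|\mu|^{n/2}))$.
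\end{pro}

\begin{proof}
Let $\rho=n/2$ and $R=|\lambda|^{1/2}$. In the exponents we may replace $k$ by $\sqrt\lambda$. The eigenvalues of $L_b$ are the values of $p_b(\xi)=(\pi\xi_0/\ell_b)^2+q_b(\xi')$ on $\Z^n+(\frac12,\alpha)$, each taken twice. By Poisson's summation formula,
$$
Z(t)=\sum_{\mu\in\Lambda}e^{-t\mu}=\frac{\pi^{\rho-1}}{2t^{\rho}}\sum_b\ell_b(\det q_b)^{-1/2}\sum_{m\in\Z^n}e^{2\pi im\cdot(\frac12,\alpha)}e^{-l_{b,m}^2/4t},
$$
where $l_{b,m}^2=4m_0^2\ell_b^2+4\pi^2q_b^*(m')$, $q_b^*$ is the dual form, and $|\arg l_{b,m}|\le\theta/2$. The terms with $m=0$ cancel by \eqref{3.3}. So we can define
$$
\log D(\lambda)=-\int_0^\infty e^{t\lambda}Z(t)\,\frac{dt}t,\quad\re\lambda<0 .
$$
For $j>\rho$ the $j$-th derivative is $-(j-1)!\sum_\mu(\mu-\lambda)^{-j}$. Hence $D$ extends to an entire function with simple zeros exactly at $\Lambda$.

{\it Step 1: $\lambda\notin\Sigma_{\theta_2}$.} We have
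$$
\int_0^\infty e^{t\lambda-l^2/4t}t^{-\rho-1}dt=2(2\sqrt{-\lambda}/l)^\rho K_\rho(l\sqrt{-\lambda}),
$$
with the Bessel function $K_\rho$. The resulting series for $\log D$ converges outside $\Sigma_\theta\cup\{0\}$. For large $\lambda\notin\Sigma_{\theta_2}$ it gives
$$
|1/D(\lambda)-1|\leg R^C\exp\bigl(-\min_{b,\,m\ne0}\re(l_{b,m}\sqrt{-\lambda})\bigr),\qquad\re(l_{b,m}\sqrt{-\lambda})\ge|l_{b,m}|\,R\sin\tfrac{\theta_2-\theta}2 .
$$
Moreover, $|\cos k\ell_\cc\cos k\ell_\sa|\le e^{H_0(k)}$, with $H_0(k)=|\im k\ell_\cc|+|\im k\ell_\sa|$. Apart from the multiples of $2\ell_\cc$ and $2\ell_\sa$, the $|l_{b,m}|$ with $m\neq0$ have a positive lower bound independent of $|a|$ and $\alpha$. We fix $|a|$ so small that $\re(l_{b,m}\sqrt{-\lambda})\ge H_0(k)$ for all of these. For the multiples we use that
$$
H_0(k)-2\min\{|\im k\ell_\cc|,|\im k\ell_\sa|\}\le|\im k(\ell_\cc-\ell_\sa)|=2|\im\ell_\cc|\,|\re k|\le\tau_0H(k).
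$$
This proves the bound in $1^\circ$ outside $\Sigma_{\theta_2}$.

{\it Step 2: $\lambda\in\Sigma_{\theta_2}$.} Here $H_0\le\tau_0H$ by \eqref{3.1}, and we need a lower bound for $|D|$. By symmetry we may assume $\arg\lambda\ge0$. Let $\beta=\max\{0,-\im(e^{-i\theta}\lambda)\}$. We shall show that, for large $\lambda$ outside the discs,
\begin{equation}\label{3.5}
\log|D(\lambda)|\ge\delta\beta^{(n+1)/2}R^{-1}-CR^{1/2}.
\end{equation}
Near the eigenvalues of the components $b\ne\pm$ we have $\beta\geg R^2$. So \eqref{3.5} and Cauchy's formula on $\partial B_\mu$ give all remaining assertions.

Let $\nu_b$ be the image of $\frac12d\xi$ under $p_b$. For $f$ with compact support in $\C$, let $\Cal E_b(f)$ be the sum of $f$ over the eigenvalues of $L_b$, minus $\int f\,d\nu_b$. If $f$ is smooth, then
\begin{equation}\label{3.6}
\Cal E_b(f)=\tfrac12\sum_{m\ne0}e^{2\pi im\cdot(\frac12,\alpha)}\,\widehat{f\circ p_b}\,(m),
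\end{equation}
and this formula extends $\Cal E_b$ to smooth symbols $f$. Thus $\Cal E_b(\log|\cdot-\lambda|)$ is defined, and we write
$$
\log|D(\lambda)|=U(\lambda)+\sum_b\Cal E_b(\log|\cdot-\lambda|).
$$
Then $\Delta U=2\pi\sum_b\nu_b$. Also $U=0$ for $\re\lambda<0$, since there the Fourier transform of $\log(p_b-\lambda)$ at $m\ne0$ is $-\int_0^\infty e^{t\lambda}\widehat{e^{-tp_b}}(m)\,dt/t$. In polar coordinates $\sum_b\nu_b=r^{\rho-1}dr\,d\nu(\vartheta)$, with $\nu$ supported in $[-\theta,\theta]$. It follows that
$$
U(re^{i\vartheta})=\frac{2\pi}\rho\,r^\rho\int_\vartheta^\pi\sin\rho(\vartheta'-\vartheta)\,d\nu(\vartheta'),\quad|\vartheta|<\pi,
$$
because the difference is harmonic and vanishes for $\vartheta>\frac\pi2$. Now $\rho\theta<\frac{3\pi}4$. Moreover $\nu([\theta-\varepsilon,\theta])\geg\varepsilon^{(n-1)/2}$, since $\arg p_+\ge\theta-\varepsilon$ on a cone of opening $\delta\sqrt\varepsilon$ around $\mathbf v$. Hence
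\begin{equation}\label{3.7}
U(\lambda)\geg\beta^{(n+1)/2}R^{-1}.
\end{equation}

For $1\le r\le R^2$ we split $\log|\cdot-\lambda|=f_1+f_2$, where
$$
f_2(\mu)=\chi\bigl((\mu-\lambda)/r\bigr)\log\bigl(|\mu-\lambda|/r\bigr)\le0,
$$
and $\chi\ge0$ is a cutoff function in the unit disc, equal to $1$ near $0$. The derivatives of $f_1$ of order $j\ge1$ are $O((r+|\mu-\lambda|)^{-j})$. By \eqref{3.4}, $\Cal E_b(f_2)\ge-Cn_b\log R$, where $n_b$ is the number of eigenvalues of $L_b$ within distance $r$ of $\lambda$.

For $b\ne+$ take $r=R^{9/8}$. Each derivative of $f_1\circ p_b$ gains a factor $R^{-1/8}$, so $\Cal E_b(f_1)=O(1)$ by \eqref{3.6}. Counting lattice points in a shell gives $n_b\leg R^{n-7/8}$. Moreover $n_b=0$ unless $\beta\geg R^2$. So these terms are absorbed by \eqref{3.7}.

For $b=+$ take $r=\beta_*R^{-\varepsilon}$, where $\beta_*=\max\{\beta,R^{3/(n+1)}\}$ and $\varepsilon>0$ is small. From $-\im(e^{-i\theta}p_+)\geg|\xi_\perp|^2$ we get $|\xi_\perp|^2\leg\beta+|p_+-\lambda|$. Hence a derivative of $f_1\circ p_+$ costs a factor $R/r$ in the direction $\mathbf v$, and a factor $\sqrt{\beta_*}/r$ in the orthogonal directions. For all large $j$ we find
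$$
|\widehat{f_1\circ p_+}(m)|\leg R^nX_m^{-j},\qquad X_m=\max\bigl\{r|m\cdot\mathbf v|/R,\ r|m_\perp|/\sqrt{\beta_*}\bigr\}\geg r|m|/R .
$$
By \eqref{3.2},
$$
X_m^{n-1}\geg r^{n-1}\beta_*^{-(n-2)/2}R^{-1}=\beta_*^{n/2}R^{-1-(n-1)\varepsilon}\ge R^{1/8-(n-1)\varepsilon}.
$$
For small $\varepsilon$ this is a positive power of $R$, so $\Cal E_+(f_1)=O(1)$. The same argument, applied to a cutoff function at scale $r$, shows that $n_+\leg1+\operatorname{vol}\{|p_+-\lambda|\le2r\}$. This volume is $O(\beta_*^{(n-1)/2}r/R)$. Indeed, if $\beta_*\le\delta R^2$, then $|\xi_\perp|\leg\sqrt{\beta_*}$ and $\xi\cdot\mathbf v$ lies in a set of measure $O(r/R)$; otherwise the set lies in a shell of volume $O(R^{n-2}r)$. Thus
$$
n_+\log R\leg\bigl(1+R^{-\varepsilon}\beta_*^{(n+1)/2}R^{-1}\bigr)\log R .
$$
This is absorbed by \eqref{3.7} if $\beta_*=\beta$, and is $O(R^{1/2})$ otherwise. We have proved \eqref{3.5}.
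\end{proof}

\section{A model operator and couplings with prescribed poles}

Fix $\tau_0<\tau<\tau_1<1$, and let $\sigma>0$ be small. The signs are $\epsilon_\sa=\epsilon_\hh=-1$, and $\epsilon_b=1$ for the other components. The contours are given by
$$
z_b'(x)=\sigma\kappa_b(x)+\zeta_{b,1}\varphi(x-N_1)+\zeta_{b,2}\varphi(x-7N_1)+\zeta_{b,3}\varphi(x-17N_1).
$$
Here $\zeta_{\cc,1}=\tau a$ and $\zeta_{\cc,2}=(1-\tau)a$, the numbers $\zeta_{\sa,1},\zeta_{\sa,2}$ are their conjugates, and $\zeta_{b,1}=\zeta_{b,2}=0$ for the other $b$. The number $\zeta_{b,3}$ is determined by $z_b(N)=\ell_b$.

For all $b\ne\cc$, $\kappa_b$ is one fixed smooth monotone function, equal to $\frac12$ on $[0,1]$ and to $1$ on $[2,N]$. For $\kappa_\cc$ we raise this function to a constant $\kappa$ on $|x-3N_1|\le T_1$, with monotone transitions of length $1$. There are two {\it types}:
$$
(\kappa,T_1)=(2,N_1)\ \text{ (type I)},\qquad(\kappa,T_1)=(3,N_0)\ \text{ (type II)}.
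$$
For small $\sigma$ we have $|\arg z_b'|<\omega/2$, so the principal symbol of $L$ has its entries in $\Sigma_\omega$.

In the model, {\it the block $(\cc,0)$ has a contour of one type, and the blocks $(\cc,\eta)$ with $\eta\ne0$ have a contour of the other type}. Both choices are allowed, and $\kappa,T_1$ will refer to $(\cc,0)$. The left solutions of $(\cc,0)$ and $(\sa,0)$ are
$$
u_\cc(\lambda)=\cos kz_\cc,\qquad u_\sa(\lambda)=k^{-1}\sin kz_\sa .
$$

For $e=\pm e_i$, let $S_e$ be the set of $\eta$ with $\pm\eta_i>0$ and $\eta_j=0$ for $j>i$. These sets partition $\Z^{n-1}\setminus\{0\}$, and $|\eta-e|_1=|\eta|_1-1$ on $S_e$. Let $\Cal L$ be $L$ with the following couplings added.
\begin{itemize}
\item In $|x-5N_1|<1$: a link from $\sa$ to $\hh$ with weight $1_{\eta=0}$.
\item In $|x-6N_1|<1$: the potentials $g_1(x)e^{ie\cdot y}$ from $\hh$ to $\rr_e$, and a potential $g_2(x,y)$ from $\hh$ to each of $+$ and $-$. They will be chosen in Proposition \ref{lower}.
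\item In $|x-18N_1|<1$, on disjoint intervals from left to right: links from $\hh$ to $\cc$ and from $\hh$ to $\sa$ with weight $e^{-|\eta|_1}1_{\eta\ne0}$; links from the $\rr_e$ to $\hh$ with weights $e^{-|\eta|_1}1_{S_e}$; and a link from $\cc$ to $\sa$ with weight $1_{\eta=0}$.
\end{itemize}

Let $L'$ be the compression of $\Cal L$ to the sum of all blocks other than $(\cc,0)$ and $(\sa,0)$. It is a first-order perturbation of the diagonal operator, and has compact resolvent. Its blocks with $b\ne\pm$ form a tree with root $(\hh,0)$ and arrows
$$
(\hh,\eta)\to(\rr_e,\eta+e),\qquad(\rr_e,\eta)\to(\hh,\eta)\ \ (\eta\in S_e),\qquad(\hh,\eta)\to(\cc,\eta),(\sa,\eta)\ \ (\eta\ne0).
$$
No arrow leaves a block $(\pm,\eta)$. So for each root vector of $L'$ there is a block where it is nonzero, while it vanishes in all preceding blocks. In that block it is an eigenfunction. Hence the spectrum of $L'$ is contained in $\Lambda'$, and the root spaces have dimension at most one.

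Let $S(\lambda)=-Ku_\sa(\lambda)$, where $K$ is the link from $\sa$ to $\hh$, and let
$$
u'(\lambda)=(L'-\lambda)^{-1}S(\lambda).
$$
Let $\Pi$ be the projection onto the block $(\cc,0)$. A finite sum $F$ of transfers into the component $\cc$ is called {\it admissible} if:
\begin{itemize}
\item[(a)] $Fu$ is supported in $0<x<16N_1$;
\item[(b)] $Fu$ does not depend on the values of $u$ in $|x-18N_1|<1$, nor on the values of the components other than $\sa$ in $|x-5N_1|<1$;
\item[(c)] $\Pi F\Pi=0$.
\end{itemize}
The {\it model operator} is $\Cal L+\Pi F$. We first construct admissible operators for which $\ang{Fu'(\lambda),u_\cc(\lambda)}$ has at most one pole. The method is the transmutation and sideways energy argument of one-dimensional control theory. For $g_0\in C_0^\infty(]-1,1[)$, let
$$
Y(\lambda)=\int g_0(T)\,u_\cc(\lambda)(3N_1+T)\,dT .
$$

\begin{pro}\label{read}
There is a constant $C_0$, independent of $\sigma,g_0,g_1,g_2$, with the following property. Let $\|\psi\|_m$ be the $H^m$-norm of $e^{C_0\sigma|D_y|}\psi$. Suppose that $L'^t\psi=\mu\psi$ with all these norms finite, and let $R=\ang\mu^{1/2}$. Then there is an admissible $F_\mu$, with $\Pi F_\mu=0$ on the block $(\sa,0)$, such that
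\begin{equation}\label{4.1}
\ang{F_\mu u'(\lambda),u_\cc(\lambda)}=\frac{Y(\lambda)\ang{S(\lambda),\psi}}{\mu-\lambda}+V_\mu(\lambda),
\end{equation}
with $V_\mu$ entire. The transfers in $F_\mu$ use a fixed finite set of elements of $\Gamma$ and fixed compact supports. For each $m$, their coefficients have $C^m$-norms at most $C_me^{C\sigma R}\|\psi\|_{m'}$, where $m'$ depends only on $m$ and $n$. Moreover, for a fixed $m'$,
\begin{equation}\label{4.2}
|Y(\lambda)\ang{S(\lambda),\psi}|+|V_\mu(\lambda)|\leg e^{C\sigma R}\|\psi\|_{m'}\,e^{\tau H(k)+C\sigma|k|}.
\end{equation}
\end{pro}

\begin{proof}
For $|T|\le T_1$ we have
$$
U(T):=u_\cc(\lambda)(3N_1+T)=\cos k(a_*+\kappa\sigma T),\qquad a_*=\tau a+O(\sigma).
$$
So $QU=\lambda U$, where $Q=-(\kappa\sigma)^{-2}\partial_T^2+|\alpha|^2$. Extend all functions by parity to $[-1,N+1]$. Choose $\chi_0\in C_0^\infty(]-1,N+1[)$, equal to $1$ on $[1,N-1]$, such that $\chi_0$ and its reflection add up to $1$ near each of the end points $0$ and $N$. Then $\ang{u,\psi}=\sum_{b,\eta}\int\chi_0u_{b,\eta}\psi_{b,\eta}\,dz_b$. We shall construct a piecewise smooth $W(x,T)$, supported in $[-1,N+1]\times[-T_1,T_1]$, with
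\begin{equation}\label{4.3}
(L'^t-Q)W=\chi_0(x)\psi(x)g_0(T)-\Cal F .
\end{equation}
Here $\Cal F$ is a sum of {\it layers}, by which we mean single and double layers on lines $T=x-j$, $j\in2\Z$, with smooth compactly supported densities.

{\it Step 1.} We call the intervals of radius $1$ around $N_1,6N_1,7N_1,17N_1$ {\it zones}. If $(\cc,0)$ has type I, the interval of radius $N_0+1$ around $3N_1$ is also a zone. Outside the zones, $L'$ does not mix the modes $\eta$, and its contours satisfy
\begin{equation}\label{4.4}
0<z_b'\le\tfrac23\kappa\sigma .
\end{equation}
(The two types were introduced to make this true.)

Let $w_\pm(T)$ solve $(\mu-Q)w_\pm=g_0$ with $w_\pm=0$ for $\pm T>1$. Their $C^m$-norms on $|T|\le T_1$ are at most $C_me^{C\sigma R}$. For the zone with center $j$, let $w_j(x,T)=w_\pm(T)$ for $\pm(T-x+j)>0$. Let $\chi_j$ be $1$ on the zone and supported within distance $1$ of it. The scalar function $w_j$ is locally independent of $x$ off the line $T=x-j$. Therefore $W_0=\sum_j\chi_j\psi w_j$ satisfies
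$$
(L'^t-Q)W_0=\chi_0\psi g_0-f+\text{layers},\qquad f=\Bigl(\chi_0-\sum_j\chi_j\Bigr)\psi g_0-\sum_j\bigl([L'^t,\chi_j]\psi\bigr)w_j .
$$
The function $f$ vanishes on the zones. Both $f$ and $W_0$ are supported in $|T|\le T_0$, where $T_0=N_0+4$ for type I and $T_0=4$ for type II. In both cases $17T_0<T_1$.

{\it Step 2.} By a partition of unity in $x$, split $f$ into finitely many pieces $f_p$, each supported in an interval of length at most $1$. We solve $(L'^t-Q)W_p=f_p$ as an evolution equation in $x$, starting from zero. We move away from the center of the nearest zone or link interval, except that near $0$ and $N$ we move inwards. Suppose that we move to the right, starting at $x_0$; the other case is symmetric.

For each $\eta$ this is a system of wave equations in $(x,T)$ with first-order couplings. By \eqref{4.4} the speeds $|dT/dx|$ are at most $\frac23$. So $W_p$ is supported in the cone $|T|\le T_0+\frac23(x-x_0)$, and the lines $T=x-j$ are spacelike. The source is smooth up to each side of at most one such line. Solving first up to that line and then beyond it, we see that $W_p$ is $C^1$, and smooth on each side.

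Choose $j\in2\Z$ with $6T_0\le j-x_0\le7T_0$. The line $T=x-j$ crosses the cone within $3T_0\le x-x_0\le24T_0$, $|T|\le17T_0$. We replace $W_p$ by $0$ beyond this line. This only adds a layer, which is supported away from the link intervals and the end points. The remaining part of the cone does not enter a zone, since $N_1$ is much larger than $24T_0$.

After multiplication by $\sigma^2$, the coefficients of the system are bounded independently of $\sigma$ and $\eta$, except for a zero-order term of size $O(\sigma^2\ang\eta^2)$. In the energy we include the term $(1+\sigma^2|\eta|^2)\|W_p\|^2$. The standard estimates for $W_p$ and its derivatives then hold with a factor $C_m\ang\eta^{m'}e^{C_0\sigma|\eta|}$. This defines $C_0$. Now $W=W_0+\sum_pW_p$ satisfies \eqref{4.3}.

{\it Step 3.} We pair \eqref{4.3} with $u'(\lambda)\otimes U$. Since $(L'-\lambda)u'=S$ and $QU=\lambda U$,
$$
\ang{u'\otimes U,\Cal F}=Y(\lambda)\ang{u',\psi}-\ang{S\otimes U,W},\qquad\ang{u',\psi}=\frac{\ang{S,\psi}}{\mu-\lambda}.
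$$
After an integration by parts along the lines, the left-hand side of the first identity has the form
$$
\sum_{b,j,\eta}\int\bigl(f^0_{b,j,\eta}u'_{b,\eta}+f^1_{b,j,\eta}\partial_xu'_{b,\eta}\bigr)(x)\;u_\cc(\lambda)(3N_1+x-j)\,dx ,
$$
with densities independent of $\lambda$. This equals $\ang{F_\mu u',u_\cc}$, where $F_\mu$ is the sum of the transfers along $x\mapsto3N_1+x-j$ with coefficients $(\kappa\sigma)^{-1}\sum_\eta f^i_{b,j,\eta}(x)e^{-i\eta\cdot y}$. There are no terms with $(b,\eta)=(\cc,0)$ or $(\sa,0)$, so $\Pi F_\mu$ vanishes on these two blocks. Conditions (a) and (b) follow from the positions of the layers, and the coefficient bounds follow from Steps 1 and 2.

Finally, $V_\mu=-\ang{S\otimes U,W}$. We obtain \eqref{4.2} from $|U|\leg e^{\tau|\im ka|+C\sigma|k|}$ and $|S|\leg e^{\tau|\im k\bar a|+C\sigma|k|}$.
\end{proof}

We next bound the residues in \eqref{4.1} from below.

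\begin{pro}\label{lower}
For each small $\sigma$ one can choose $g_0,g_1,g_2$, and for each $\mu\in\Lambda'$ an eigenvector $\psi_\mu$ of $L'^t$, such that with $R=\ang\mu^{1/2}$:

$1^\circ$ If $\mu$ belongs to one of the components $\pm$, then
$$
\|\psi_\mu\|_m\le C_me^{C\sigma R},\qquad|Y(\mu)\ang{S(\mu),\psi_\mu}|\geg e^{\tau H(k_\mu)-C\sigma R}.
$$

$2^\circ$ For the other $\mu$,
$$
\|\psi_\mu\|_m\le C_me^{CR^2},\qquad|Y(\mu)\ang{S(\mu),\psi_\mu}|\geg e^{-CR^2}.
$$
\end{pro}

\begin{proof}
Up to a translation in $x$, each $g_i$ will be $\varphi$ times a bounded holomorphic function in $|x|<2$. For $g_2$ we also require boundedness and holomorphy in $|\im y|<(C_0+1)\sigma$. We choose $g_0,g_1,g_2$ in turn by Lemma \ref{plank} $1^\circ$. Only $O(R^C)$ functionals belong to the eigenvalues of modulus at most $R^2$. So it suffices to bound the norms of the functionals from below, for which we use Lemma \ref{plank} $2^\circ$.

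Taking $p(T)=\cos k_\mu(a_*+\kappa\sigma T)$, we get a $g_0$ with
\begin{equation}\label{4.5}
|Y(\mu)|\geg e^{\tau|\im k_\mu a|-C\sigma R},\quad\text{for all }\mu\in\Lambda'.
\end{equation}
Near $x=5N_1$ we have $z_\sa-z_\hh=\tau\bar a$. By \eqref{2.1}, the pairing of $S(\mu)$ with the left solution of $(\hh,0)$ is therefore $s_\mu=k_\mu^{-1}\sin(\tau k_\mu\bar a)$. We can take $|\arg k_\mu|\le\theta_2/2<\arg\bar a$, so
\begin{equation}\label{4.6}
|s_\mu|\geg R^{-1}e^{\tau|\im k_\mu\bar a|}.
\end{equation}

$2^\circ$. The block of $\mu$ is joined to the root by a unique path. This path has $O(R)$ blocks, all with $|\eta|\leg R$. In the last block let $\psi_\mu$ be the left solution, which is an eigenfunction. In the earlier blocks we solve for $\psi_\mu$ successively by the Green's functions, and off the path we let $\psi_\mu=0$. By \eqref{3.4}, the denominators of these Green's functions have modulus between $\delta R^{-C}$ and $e^{CR}$. Each step costs at most $C_me^{CR}$ in norm, which gives the upper bound.

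In each block the incoming and outgoing couplings have disjoint supports. So $\pm\ang{S(\mu),\psi_\mu}$ is a product with one integral for each coupling, divided by the product of the denominators. Each integral pairs a left or right solution of one block with a left or right solution of the next. In the last block these two solutions are proportional, with a factor of modulus between $\delta R^{-1}$ and $CR$. The integrals are as follows.
\begin{itemize}
\item The first one is $s_\mu$.
\item A potential gives the integral of $g_1$ against a product of two solutions. As a functional it has norm at least $e^{-CR}$. We choose $g_1$ so that all these integrals are at least $e^{-CR}$ in modulus.
\item A link from $\rr_e$ to $\hh$ pairs two right solutions, one with the Dirichlet and one with the Neumann condition. By \eqref{2.1} it gives $\pm e^{-|\eta|_1}$.
\item A final link from $\hh$ to $b=\cc$ or $\sa$ pairs the left solution of $(\hh,\eta)$ with the right solution of $(b,\eta)$. It gives $\pm e^{-|\eta|_1}\xi^i\cos\xi$ or $\pm e^{-|\eta|_1}\xi^i\sin\xi$, where $|i|\le1$ and $\xi=\pi(j+\frac12)/\ell_b$. Here $|\im\xi|\geg|\xi|\geg1$, so this is at least $e^{-CR}$ in modulus.
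\end{itemize}
Together with \eqref{4.5} and \eqref{4.6} this proves the lower bound.

$1^\circ$. Let $\mu$ belong to the block $(\pm,\eta)$, and let $\phi$ be the left solution there. The contour $z_\pm$ stays within $O(\sigma)$ of the segment $[0,\ell_\pm]$, so $\|\phi\|_m\le C_me^{C\sigma R}$. Let $L''$ be the compression of $L'$ to the components $\hh$ and $\rr_e$. Its diagonal part is selfadjoint and positive for the measures $dz_b$, and the rest is bounded from $\|\cdot\|_{m+1}$ to $\|\cdot\|_m$. Its spectrum is real by the tree structure, in the weighted spaces as well. Since $|\arg\mu|\ge\theta_1$, a Neumann series for large $\mu$ shows that $(L''^t-\mu)^{-1}$ is bounded in each norm $\|\cdot\|_m$, uniformly in $\mu$. Hence the eigenvector
$$
\psi_\mu=\phi-(L''^t-\mu)^{-1}g_2^t\phi
$$
satisfies the upper bound.

Moreover, $\ang{S(\mu),\psi_\mu}=-\ang{g_2w,\phi}$, where $w$ is the component $\hh$ of $(L''-\mu)^{-1}S(\mu)$. This is a linear functional of $g_2$. On potentials of the form $g(x)e^{i\eta\cdot y}$ it involves only the mode $0$ of $w$, which near $x=6N_1$ equals $s_\mu\cos k_\mu(1-z_\hh)/\cos k_\mu$. There $z_\hh$ and $z_\pm$ are $O(\sigma)$ and have derivative $\sigma$. The factor $e^{i\eta\cdot y}$ costs at most $e^{C\sigma R}$ in the norm of the potential. By Lemma \ref{plank} $2^\circ$ with $r=1+C\sigma R$, the functional has norm $\geg|s_\mu|e^{-C\sigma R}$. We choose $g_2$ accordingly, and conclude by \eqref{4.5} and \eqref{4.6}.
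\end{proof}

\section{Removal of the spectrum}

Section 4 allows us to prescribe the poles of $\ang{Fu'(\lambda),u_\cc(\lambda)}$. The entire part is supplied by a direct transfer from $\sa$ to $\cc$.

\begin{lem}\label{entire}
Let $\sigma$ be small, and let $\Psi$ be an even entire function with $|\Psi(k)|\leg e^{\tau_1H(k)}$. Then there is an admissible transfer $F_0$ from $\sa$ to $\cc$, with coefficients independent of $y$, such that $\ang{F_0u_\sa(\lambda),u_\cc(\lambda)}=\Psi(k)$.
\end{lem}
\begin{proof}
For $0\le x\le16N_1$ let $x'=16N_1-x$ and $\zeta_\pm(x)=z_\cc(x)\pm z_\sa(x')$. Up to $O(\sigma)$, the arc $\zeta_\pm$ follows the polygon from $\pm\bar a$ through $a\pm\bar a$ to $a$. The arc $\zeta_+$, the reversed arc $\zeta_-$, and their negatives form a closed curve within $O(\sigma)$ of $\partial\Cal R$. For small $\sigma$ this curve winds once around $\tau_1\Cal R$.

By P\'olya's theorem (\cite{B54}, Section 5.3), $\Psi(k)=\oint B(\zeta)e^{ik\zeta}d\zeta$ along this curve. Here $B$ is a rotated and normalized Borel transform of $\Psi$, holomorphic outside $\tau_1\Cal R$. It is odd, since $\Psi$ is even. Thus
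$$
\Psi(k)=\int_{\zeta_+}\varpi-\int_{\zeta_-}\varpi,\qquad\varpi=2B(\zeta)\cos k\zeta\,d\zeta ,
$$
and $\varpi$ is invariant under $\zeta\mapsto-\zeta$. Near the two ends,
\begin{align*}
\zeta_+&=z_\sa(16N_1)-\tfrac12\sigma x,&-\zeta_-&=z_\sa(16N_1)-\tfrac32\sigma x,&&\text{for }0\le x\le1,\\
\zeta_+&=z_\cc(16N_1)-\tfrac12\sigma x',&\zeta_-&=z_\cc(16N_1)-\tfrac32\sigma x',&&\text{for }0\le x'\le1 .
\end{align*}
So at each end the two integrals run over a common segment and cancel there. Inserting the same cutoff function of $\zeta$ in both, we obtain
$$
\Psi(k)=\int\bigl(\phi_+\cos k\zeta_++\phi_-\cos k\zeta_-\bigr)\,dx,\quad\phi_\pm\in C_0^\infty(]0,16N_1[).
$$
We define $F_0$ on the mode $0$ by
$$
\ang{F_0u,w}=\int\bigl[(\phi_++\phi_-)\,w(x)\,(\partial_zu)(x')+(\phi_+-\phi_-)\,(\partial_zw)(x)\,u(x')\bigr]\,dx .
$$
After an integration by parts this is a transfer along $\gamma_{8N_1}$, and it is admissible. The addition formula for the cosine gives the assertion.
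\end{proof}

\begin{pro}\label{model}
For small $\sigma$, and for either choice of types, there are potentials $g_1,g_2$ and an admissible $F$ such that neither $\Cal L+\Pi F$ nor its transpose has an eigenvalue.
\end{pro}
\begin{proof}
With the choices of Proposition \ref{lower}, let
$$
d_\mu=-\frac{\operatorname{Res}_{\mu}\Theta}{Y(\mu)\ang{S(\mu),\psi_\mu}},\quad\mu\in\Lambda'.
$$
By Propositions \ref{det} and \ref{lower}, $|d_\mu|e^{C\sigma R}\|\psi_\mu\|_m$ is bounded by a constant times
$$
\exp\bigl(-(\tau-\tau_0)H(k_\mu)+C\sigma R+o(R)\bigr)\qquad\text{or}\qquad\exp(-\delta R^n+CR^2),
$$
for the components $\pm$ and for the others, respectively. Since $n\ge3$, these numbers are summable when $\sigma$ is small. Hence $F_1=\sum_\mu d_\mu F_\mu$ has $C^\infty$ coefficients and is admissible.

By \eqref{4.1}, the function $\Psi=\Theta-\ang{F_1u',u_\cc}$ is entire in $\lambda$, so it is an even entire function of $k$. By \eqref{4.2} and Proposition \ref{det}, $|\Psi|\leg e^{\tau_1H(k)}$ outside the discs $B_\mu$ when $\sigma$ is small. By the maximum principle this holds everywhere. With $F_0$ from Lemma \ref{entire} and $F=F_0+F_1$, we have achieved that
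\begin{equation}\label{5.1}
\ang{F(u_\sa(\lambda)+u'(\lambda)),u_\cc(\lambda)}=\Theta(\lambda).
\end{equation}

Suppose that $(\Cal L+\Pi F-\lambda)u=0$. Let $w$ and $v$ be the parts of $u$ in $(\cc,0)$ and $(\sa,0)$, and let $\tilde u$ be the rest. To the right of $16N_1$, $w$ solves the homogeneous equation, and $w(N)=0$. Green's formula against $u_\cc$ gives
$$
\cos k\ell_\cc\;\partial_zw(N)=\ang{Fu,u_\cc}.
$$
Let $\chi$ be the function in the link from $\cc$ to $\sa$. The equation for $v$ says that $v-\chi w$ solves the homogeneous equation. So $v=\chi w+Au_\sa$ for a constant $A$, and the Neumann condition at $N$ gives $\partial_zw(N)=-A\cos k\ell_\sa$. Hence
\begin{equation}\label{5.2}
A\cos k\ell_\cc\cos k\ell_\sa+\ang{F(Au_\sa+\tilde u),u_\cc}=0,\qquad(L'-\lambda)\tilde u=AS(\lambda).
\end{equation}

If $\lambda\notin\Lambda'$, then $\tilde u=Au'(\lambda)$. By \eqref{5.1}, the first equation in \eqref{5.2} becomes
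$$
A\,\frac{\cos k\ell_\cc\cos k\ell_\sa}{D(\lambda)}=0 .
$$
The quotient has no zeros, so $A=0$ and $\tilde u=0$.

If $\lambda=\mu\in\Lambda'$, we pair the second equation in \eqref{5.2} with $\psi_\mu$, and find $A=0$. Then $\tilde u\in\ker(L'-\mu)$ and $\ang{F\tilde u,u_\cc}=0$. But \eqref{5.1} has a pole at $\mu$. So the residue of $u'(\lambda)$ at $\mu$ spans the one-dimensional root space, and the functional $\ang{F\,\cdot\,,u_\cc(\mu)}$ does not vanish on it. Again $\tilde u=0$.

In both cases $\Pi Fu=0$ and $w(N)=\partial_zw(N)=0$. Hence $w=0$ and $v=0$. Finally, $\Cal L+\Pi F$ has compact resolvent, so $\Cal L+\Pi F-\lambda$ is surjective for all $\lambda$, and its transpose is injective.
\end{proof}

It remains to get rid of the projection $\Pi$ and of the links.

\begin{thm}\label{second}
Let $n\ge3$ and $\frac\pi n<\omega<\frac{3\pi}{2n}$. There is a second-order differential operator $P$ with $C^\infty$ coefficients, in a Hermitian bundle over $M$, whose spectrum is empty and whose principal symbol is diagonal in local orthonormal frames, with entries in $\Sigma_\omega$.
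\end{thm}
\begin{proof}
Take four copies of all the components, indexed by $i=1,\dots,4$. Give $\cc^{(1)}$ and $\cc^{(4)}$ contours of type I, and $\cc^{(2)}$ and $\cc^{(3)}$ contours of type II. Set
$$
1^*=3,\quad2^*=1,\quad3^*=4,\quad4^*=2,
$$
so that $\cc^{(i)}$ and $\cc^{(i^*)}$ have different types. Let $\Cal H_i$ be the sum of the blocks of the $i$-th copy, with $(\cc^{(i)},0)$ replaced by $(\cc^{(i^*)},0)$. The whole space is the direct sum of the $\Cal H_i$, and each $\Cal H_i$ is the space of a model operator.

To the diagonal operator we add the following terms. For $i=1,3$ we add to the $i$-th copy the potentials, the links and the operator $F=F^{(i)}$ of Proposition \ref{model}, without the projection $\Pi$. Here the link from $\cc$ to $\sa$ starts in $\cc^{(i^*)}$, and $F^{(i)}$ takes its values in $\cc^{(i^*)}$. For $i=2,4$ we add the transposes of the corresponding terms. Call the result $\widetilde P$.

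The potentials and links preserve the spaces $\Cal H_i$. By (c), the only entries of $F^{(i)}$ that are absent from the model go from the $i$-th copy to the nonzero modes of $\cc^{(i^*)}$, and these modes lie in $\Cal H_{i^*}$. The $i$-th copy lies in $\Cal H_i\oplus\Cal H_j$, where $j^*=i$. So the additional entries act as follows:
\begin{align*}
F^{(1)}&\colon\ \Cal H_1\oplus\Cal H_2\to\Cal H_3,&(F^{(2)})^t&\colon\ \Cal H_1\to\Cal H_2\oplus\Cal H_4,\\
F^{(3)}&\colon\ \Cal H_3\oplus\Cal H_1\to\Cal H_4,&(F^{(4)})^t&\colon\ \Cal H_2\to\Cal H_4\oplus\Cal H_3 .
\end{align*}
They all increase the index. Thus $\widetilde P$ is triangular, with model operators and their transposes on the diagonal. By Proposition \ref{model} it has no eigenvalue.

Now conjugate $\widetilde P$ by the operators of Proposition \ref{gauge}, one for each link, in transposed form when $i=2,4$. As third component we use one of the $\rr_e$ that is not an end of the link. Links that share a component lie on disjoint intervals, away from the potentials. The conjugations do not change the $F^{(i)}$ or their transposes. Near $18N_1$ this follows from (a) and (b). Near $5N_1$ the conjugation involves $\sa$, $\hh$ and one $\rr_e$, and it leaves the component $\sa$ unchanged. By (b), this is the only component on which $F^{(i)}$ depends there.

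The result is a differential operator $P$ with the stated principal symbol, and it has no smooth eigenfunction. Being strongly elliptic, $P$ has compact resolvent and its eigenfunctions are smooth. So its spectrum is empty.
\end{proof}

\section{Heat kernel estimates and sharpness of the angle}

In this section $P$ is a classical $\psi$do of order $d>0$ on a closed $n$-dimensional manifold, the numerical range of $p^0$ lies in $\Sigma_\omega$ with $\omega<\frac\pi2$, and $\rho=n/d$. We recall from Seeley \cite{S67} that $\|(P-\lambda)^{-1}\|=O(|\lambda|^{-1})$ at infinity on each ray that avoids the eigenvalues of $p^0$.

\begin{lem}\label{growth}
If $P$ has empty spectrum, then $\|(P-\lambda)^{-1}\|\leg e^{C|\lambda|^\rho}$ for all $\lambda\in\C$.
\end{lem}
\begin{proof}
Let $A$ be a positive selfadjoint elliptic operator of order $d$. For large $r$ let $Q=C_1r\,1_{[0,C_1r]}(A)$; its rank is $O(r^\rho)$. By G{\aa}rding's inequality we can fix $C_1$ so that $\re(P+Q)\ge3r$. For $|\lambda|\le2r$ we then have
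$$
P-\lambda=(1-T_\lambda)(P+Q-\lambda),\qquad T_\lambda=Q(P+Q-\lambda)^{-1},\quad\|T_\lambda\|\le C_1 .
$$
The function $\det(1-T_\lambda)$ has no zeros, and its modulus is at most $e^{Cr^\rho}$. Its reciprocal at $\lambda=-r$ is $\det(1+Q(P+r)^{-1})$, which obeys the same bound. By Harnack's inequality, $|\det(1-T_\lambda)|\ge e^{-Cr^\rho}$ for $|\lambda|\le r$. Cramer's rule now gives $\|(1-T_\lambda)^{-1}\|\le e^{Cr^\rho}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following observation twice. If $P$ has empty spectrum, a compact operator commuting with $P^{-1}$ has no nonzero eigenvalue, because the eigenspace would contain an eigenvector of $P^{-1}$.

$1^\circ$. Assume \eqref{star}. Let $P_2$ be the operator of Theorem \ref{second} for an angle smaller than $2\omega/d$, and let $P=P_2^{d/2}$. By \cite{S67} this is a classical $\psi$do with principal symbol $(p_2^0)^{d/2}$, which is diagonal with entries in $\Sigma_\omega$. It is a differential operator when $d$ is even. Its inverse is compact and commutes with $P_2^{-1}$, so $P$ has empty spectrum.

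Conversely, suppose that $\omega\le\pi/2\rho$ and that $P$ has empty spectrum. Then $V(t)$ has no nonzero eigenvalue, and $\operatorname{Tr}V(t)=0$ by Lidskii's theorem. On the other hand (\cite{G96}, Section 4.2), $t^\rho\operatorname{Tr}V(t)$ tends to a positive multiple of $\int_{S^*M}\operatorname{tr}(p^0)^{-\rho}$ for $t\to0$. The eigenvalues of $(p^0)^{-\rho}$ have nonnegative real part. Hence $\omega=\pi/2\rho$, and all eigenvalues of $p^0$ lie on the two boundary rays of $\Sigma_\omega$. The resolvent is then bounded on the positive axis, as well as outside $\Sigma_{\omega'}$ for each $\omega'>\omega$. Take $\omega'$ slightly larger than $\omega$. By Lemma \ref{growth} and the Phragm\'en--Lindel\"of theorem, the resolvent is bounded in the two remaining sectors, whose opening is $\omega'<\pi/\rho$. So it is constant, which is impossible. This argument is valid for every $n\ge1$.

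$2^\circ$. By $1^\circ$ we have $\rho>1$. Fix $\omega<\omega'<\frac\pi2$. In the Cauchy integral for $V(t)$ we can move the contour to the boundary of $\Sigma_{\omega'}\cap\{\re\lambda\ge r\}$. Lemma \ref{growth} then gives $\|V(t)\|\leg\exp(-tr+Cr^\rho)$ for $t\ge1$. With $r=\delta t^{1/(\rho-1)}$ we obtain
$$
\|V(t)\|\leg\exp(-ct^{\rho/(\rho-1)}),\qquad\frac\rho{\rho-1}=\frac n{n-d}.
$$
Since $V(t)=V(\frac12)V(t-1)V(\frac12)$ and $V(\frac12)$ has a bounded kernel, this implies \eqref{starstar} for $t\ge2$, with a smaller $c$. For $t\le2$, \eqref{starstar} is the estimate of \cite{GG14}, Theorem 2.5, quoted in the Introduction. (It may be applied to $P\oplus A$, with $A$ as above, so that the spectral bound is finite.)

Finally, suppose that $V(t)u=O(\exp(-t^\gamma))$ with $\gamma>\pi/(\pi-2\omega)$. Choose $\vartheta<\frac\pi2-\omega$ with $\pi/2\vartheta<\gamma$. For any $v$ and large $C$, the function $f(t)=e^{-Ct}(V(t)u,v)$ is bounded and holomorphic for $|\arg t|<\vartheta$. Then $f(s^{2\vartheta/\pi})$ is bounded and holomorphic for $\re s>0$, and it decays faster than every exponential on the positive axis. Such a function vanishes identically. Hence $V(t)u\equiv0$.
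\end{proof}

\begin{rem}
The similarity in Proposition \ref{gauge} and the triangular arrangement in Theorem \ref{second} both need several components, and the cutoff functions are essential. So the proof does not decide whether a scalar strongly elliptic differential operator, or a system with real analytic coefficients, can have empty spectrum on a closed manifold.
\end{rem}

\end{document}
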